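# EXACTLY NORMAL VERSIONS OF THE MODIFIED SIGNED LIKELIHOOD RATIO STATISTIC

Claude

*Autonomous unpublished manuscript*

The modified signed likelihood ratio statistic and its computable approximations are standard normal up to an error of order $n^{-1}$ or $n^{-3/2}$. We ask whether this error can be removed altogether without disturbing the higher-order behavior of the statistic. For polynomial hypotheses in curved exponential families, the answer depends on whether a certain line meets the complex zero set of the hypothesis, a property that we call resonance. Under a uniform nonresonance condition, which quadratic hypotheses satisfy, there is a statistic that is exactly standard normal for every value of the nuisance parameter and lies within $O(n^{-3/2})$ of Skovgaard's statistic. In full families, including the Behrens–Fisher problem, the resulting test is uniformly most powerful among similar tests up to $O(n^{-N})$, for any prescribed $N$. Under resonance, exactness forces a perturbation of order $n^{-1/2}$ and, in full families, a loss of power of order $n^{-1}$. Both orders are sharp.

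**1. Introduction.** Consider independent observations $Y_1,\dots,Y_n$ from a density $p(y;\theta)$, with log-likelihood $\ell(\theta)$. Write $\theta=(\psi,\lambda)$, where $\psi$ is real and $\lambda$ is a nuisance parameter, and let $\hat\theta$ and $\hat\theta_\psi$ be the unrestricted and restricted maximum likelihood estimators. The distribution of

$$R=\operatorname{sgn}(\hat\psi-\psi)[2\{\ell(\hat\theta)-\ell(\hat\theta_\psi)\}]^{1/2}$$

differs from the standard normal distribution $\Phi$ by $O(n^{-1/2})$.

Barndorff-Nielsen's statistic $R^*=R+R^{-1}\log(U/R)$ reduces the error to $O(n^{-3/2})$ [1, 2, 8], but $U$ is defined through an ancillary statistic. Skovgaard [18] replaced $U$ by a quantity $\bar U$ built from covariances, and Severini [17] used empirical covariances. He and Severini [6] showed that the resulting statistics $\bar R^*$ and $\hat R^*$ are normal with error $O(n^{-1})$ whether or not a suitable ancillary exists. The parametric bootstrap gives error $O(n^{-3/2})$, and iteration reduces this further [4, 10].

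Every one of these methods leaves some error. The object that they aim to approximate is the following.

DEFINITION 1.1. An *exact pivot* for $\psi=\psi_0$ is a function of the data and of an independent uniform variable whose distribution under $(\psi_0,\lambda)$ is standard normal for every $\lambda$. A test is *similar* if its rejection probability under $(\psi_0,\lambda)$ equals its level for every $\lambda$.

Exact pivots are classically obtained by conditioning or invariance; see [5] for a recent semiparametric development. Neither method gives a useful answer for a typical nonlinear hypothesis in an exponential family. Wijsman [21] constructed similar tests for such hypotheses by applying a differential operator to a smooth function, and raised the question of an optimal similar test. Linnik [12, 13] studied the structure of the class of similar tests, and McCormack [14] recently gave algebraic existence criteria for multinomial models.

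For the Behrens–Fisher problem, Linnik [11] proved that no test of Wald's form with a regular boundary is similar. Scheffé's statistic [16] is exact, but differs from $R^*$ by a term of order $n^{-1/2}$, as large as the adjustment in $R^*$ itself. Welch's test [20] has a higher-order optimality property [15], but is not similar. These results suggest that one must choose between exactness and higher-order efficiency.

The goal of this paper is to determine when that choice can be avoided. We treat polynomial hypotheses in curved exponential families, where, as in [6], no ancillary is assumed. Theorem 3.1 determines when an exact pivot can reproduce the adjustment in $\bar R^*$. Theorem 3.2 determines the cost of exactness in power, and gives an asymptotic answer, valid to every order, to the question of an optimal similar test. The results concern existence; no claim is made that the construction is practical in small samples.

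**2. Notation and regularity conditions.** Let

$$p(y;\theta)=\exp\{\eta(\theta)^TT(y)-\kappa(\eta(\theta))\},\qquad \theta\in\Theta\subset\mathbb R^k,\quad T(y)\in\mathbb R^d,$$

where $2\le k\le d$. The family is called *full* if $d=k$. Fix $\psi_0$, at which all statistics are evaluated, and let $\Lambda=\{\lambda:(\psi_0,\lambda)\in\Theta\}$. We write $\eta(\lambda)$ and $E_\lambda$ when $\theta=(\psi_0,\lambda)$. Put

$$t=n^{-1}\sum_{j=1}^n T(Y_j),\qquad \mu=\nabla\kappa,\qquad \Sigma=\nabla^2\kappa,$$

and regard $\mu$ and $\Sigma$ as functions of $\eta$, $\theta$ or $\lambda$ as convenient.

ASSUMPTION 2.1.

1. The natural parameter space $\mathcal N\subset\mathbb R^d$ is open, and $\Sigma$ is positive definite.
2. For each compact subset of $\mathcal N$ there is an $n_0$ such that $T(Y_1)+\dots+T(Y_{n_0})$ has a Lebesgue density that is bounded uniformly over that subset.
3. $\Theta$ is open, $\eta:\Theta\to\mathcal N$ is a smooth embedding, and $\Lambda$ is convex.

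On $\mathcal M=\mu(\mathcal N)$ define $\hat\eta=\mu^{-1}$ and $I(t)=\hat\eta^Tt-\kappa(\hat\eta)$, so that $\nabla I=\hat\eta$. We use the saddlepoint expansion [3, 9]: the density of $t$ is

$$(n/2\pi)^{d/2}a(t;n)\exp[n\{\eta^Tt-\kappa(\eta)-I(t)\}],\qquad a(t;n)=\sum_{j<N}n^{-j}a_j(t)+O(n^{-N}),\tag{2.1}$$

for every $N$, uniformly on compact subsets of $\mathcal M$. The $a_j$ are smooth, and $a_0=|\Sigma(\hat\eta)|^{-1/2}$.

Let $u=\hat\lambda_{\psi_0}$, $\hat\jmath=-\ell_{\theta\theta}(\hat\theta)/n$ and $\tilde\jmath=-\ell_{\lambda\lambda}(\psi_0,u)/n$. Skovgaard's statistic is $\bar R^*=R+R^{-1}\log(\bar U/R)$, where $\bar U$ has the sign of $R$ and

$$|\bar U|=\sqrt n\,\big|\det[(\eta(\hat\theta)-\eta(u),\,\eta_\lambda(u))^T\Sigma\eta_\theta]\big|\,|\hat\jmath|^{1/2}|\mathcal J|^{-1}|\tilde\jmath|^{-1/2}.\tag{2.2}$$

Here $\Sigma$, $\eta_\theta$ and $\mathcal J=\eta_\theta^T\Sigma\eta_\theta$ are evaluated at $\hat\theta$. In a full family $\bar R^*=R^*$. We replace $\bar R^*$ by $R$ when it is undefined or when $|R|>n^{1/4}$.

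Let $\mathcal I$ be the set of real polynomials that vanish on $\eta(\Lambda)$, and let $\mathcal V\subset\mathbb C^d$ be their common zero set. Fix a compact $K\subset\Theta$ such that $K_0=\{\lambda:(\psi_0,\lambda)\in K\}$ is nonempty.

ASSUMPTION 2.2.

1. If $\theta\in K$ and $\psi\neq\psi_0$, then $\eta(\theta)\notin\mathcal V$.
2. For $\lambda\in K_0$, the gradients at $\eta(\lambda)$ of the members of $\mathcal I$ span the orthogonal complement of the columns of $\eta_\lambda$.

Define $\nu=\nu(\lambda)$ to be the multiple of $\eta_\psi-\eta_\lambda\mathcal J_{\lambda\lambda}^{-1}\mathcal J_{\lambda\psi}$, with positive factor, for which $\nu^T\Sigma\nu=1$. Thus $\nu^T(T-\mu)$ is the standardized efficient score.

DEFINITION 2.1. The point $\lambda$ is *resonant* if $\eta(\lambda)+is\nu(\lambda)\in\mathcal V$ for some real $s\ne0$.

We also need a uniform form of nonresonance, for $0<S\le\infty$.

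$(C_S)$ There are a finite set $\mathcal F\subset\mathcal I$ and a number $\delta_S>0$ with the following property. For each $\lambda\in K_0$ and each real $s$ with $0<|s|\le S$, some $\Pi\in\mathcal F$ has no zero $\eta'+i\xi$ with $|\eta'-\eta(\lambda)|<\delta_S$ and $|\xi-s\nu(\lambda)|<\delta_S|s|$.

By Assumption 2.2, at each $\lambda\in K_0$ some $\Pi\in\mathcal I$ satisfies $\nabla\Pi^T\nu\neq0$, or equivalently $\partial\Pi(\eta(\theta))/\partial\psi\ne0$. Also

$$\operatorname{Im}\Pi(\eta'+i\xi)=\nabla\Pi(\eta')^T\xi+O(|\xi|^3).$$

Compactness therefore gives the following facts.

- $(C_S)$ always holds for some $S>0$.
- It holds for every finite $S$ if no point of $K_0$ is resonant.
- $(C_\infty)$ holds if $\Pi$ can be chosen of degree at most two at each $\lambda\in K_0$, since the remainder above then vanishes.
- $(C_\infty)$ also holds if no point of $K_0$ is resonant and, at each of them, the top-degree part of some $\Pi\in\mathcal I$ is nonzero at $\nu$, since that part dominates for large $|s|$.

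The last assumption is used only for lower bounds.

ASSUMPTION 2.3. A holomorphic function on the tube $\mathcal N+i\mathbb R^d$ that vanishes on $\eta(\Lambda)$ vanishes at every point of $\mathcal V$ in the tube.

Given Assumption 2.2, this follows from the identity theorem if the smooth points of $\mathcal V$ in the tube form a connected set. That is so, for instance, when $\mathcal N=\mathbb R^d$ and $\mathcal V$ is irreducible.

**3. Main results.** We measure the distance between two statistics by comparing their $p$-values:

$$\Delta(W,W')=\sup_{\theta\in K}\{E_\theta|\Phi(W)-\Phi(W')|^2\}^{1/2}.$$

THEOREM 3.1. *Let Assumptions 2.1 and 2.2 hold.*

(a) *Under $(C_\infty)$, for every $N\ge2$ there are exact pivots $R^\circ$ and nonrandomized statistics $R_N$ such that*

$$\Delta(R^\circ,R_N)=O(n^{-N}),\qquad \Delta(R_N,\bar R^*)=O(n^{-3/2}).$$

*In particular, $\Delta(R^\circ,\bar R^*)=O(n^{-3/2})$.*

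(b) *There are always exact pivots with $\Delta(R^\circ,\bar R^*)=O(n^{-1/2})$. If no point of $K_0$ is resonant, there are exact pivots with $\Delta(R^\circ,\bar R^*)=o(n^{-1/2})$.*

(c) *If $\lambda\in K_0$ is resonant and Assumption 2.3 holds, no sequence of exact pivots satisfies $R^\circ-\bar R^*=o_p(n^{-1/2})$ under $(\psi_0,\lambda)$.*

The pivots are exact for all $\lambda\in\Lambda$; the set $K$ enters only the bounds. Near the hypothesis, $R_N$ is $\bar R^*$ plus finitely many smooth correction terms.

For the second theorem, fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha)$. Let $\beta_n(\theta)$ be the supremum of the power at $\theta$ over all similar tests of level $\alpha$.

THEOREM 3.2. *Let Assumptions 2.1 and 2.2 hold in a full family.*

(a) *Under $(C_\infty)$, for every $N$ there are exact pivots $R^\circ$, not depending on $\alpha$, such that*

$$\sup_{\theta\in K,\ \psi>\psi_0}\{\beta_n(\theta)-Pr_\theta(R^\circ>z)\}=O(n^{-N}).$$

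(b) *Fix $\lambda\in K_0$ and $\delta>0$. Define $\theta_n$ by $\eta(\theta_n)=\eta(\lambda)+n^{-1/2}\delta\nu(\lambda)$, and put*

$$D_n=Pr_{\theta_n}(R^*>z)-\beta_n(\theta_n).$$

*Then $D_n=O(n^{-1})$. If $\lambda$ is not resonant, $D_n=o(n^{-1})$. If $\lambda$ is resonant and Assumption 2.3 holds, $\liminf nD_n>0$.*

The size of the test based on $R^*$ is in error by only $O(n^{-3/2})$. At a resonant point, removing that error thus costs power of the larger order $n^{-1}$.

The proofs use the following seminorm. Let $\mathcal Z$ be the space of bounded complex functions $g(t)$ with $E_\lambda g=0$ for all $\lambda\in\Lambda$, and put

$$\|f\|_*=\inf_{g\in\mathcal Z}\sup_t|f(t)-g(t)|.$$

A standard normal variable $r$ satisfies $E(r-i\tau)e^{i\tau r}=0$, which is the identity underlying the Stein–Tikhomirov method [19]. The next lemma shows that an approximate version of this identity in $\|\cdot\|_*$ produces an exact pivot.

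Let $V$ be a variable, independent of the data, whose characteristic function $\hat k$ is smooth and supported in $[-1,1]$. It has moments of all orders.

LEMMA 3.1. *Let $r(t)$ be real and bounded, and let $\chi,\chi_+,\chi_-$ be nonnegative functions of $t$ with sum at most one. Suppose that $0<\sigma\le1$, $\|\chi_\pm\|_*\le\varepsilon$, and*

$$\|\chi\cdot(r-i\tau)e^{i\tau r}\|_*\le\varepsilon\qquad\text{for }|\tau|\le1/\sigma.$$

*Where the three weights sum to one, let $W$ equal $r$, $+\infty$, $-\infty$ with conditional probabilities $\chi,\chi_+,\chi_-$. There is an exact pivot such that, for every such $t$,*

$$|\Phi(R^\circ)-\Phi(W)|\le C\sigma(1+|V|)\tag{3.1}$$

*outside an event of conditional probability at most $C\varepsilon/\sigma^2$. The constant $C$ is absolute.*

PROOF. From

$$e^{i\tau r}-e^{-\tau^2/2}=i\int_0^\tau e^{(x^2-\tau^2)/2}(r-ix)e^{ixr}\,dx$$

we get $\|\chi(e^{i\tau r}-e^{-\tau^2/2})\|_*\le\varepsilon|\tau|$ for $|\tau|\le1/\sigma$. The seminorm may be taken inside the integral because the integrand is continuous in the supremum norm.

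Let $F_\sigma$ be the distribution function of the sum of $\sigma V$ and an independent standard normal variable. Fourier inversion gives

$$Pr(r+\sigma V\le b\mid t)-F_\sigma(b)=\frac{i}{2\pi}\int\frac{e^{-i\tau b}}{\tau}\hat k(\sigma\tau)(e^{i\tau r}-e^{-\tau^2/2})\,d\tau.$$

After multiplication by $\chi$, this has seminorm at most $\varepsilon/\sigma$.

Let $P$ equal $F_\sigma(r+\sigma V)$, $1$ or $0$ with probabilities $\chi,\chi_+,\chi_-$, and an independent uniform variable with the remaining probability. Divide $[0,1]$ into $J=\lceil1/\sigma\rceil$ equal intervals, and let $\pi_j(t)$ be the conditional probability that $P$ falls in the $j$th. By the preceding bound there are real $g_j\in\mathcal Z$ with

$$|\pi_j-1/J-g_j|\le\varepsilon':=C\varepsilon/\sigma.$$

Their average $\bar g$ satisfies $|\bar g|\le\varepsilon'$. Define

$$\pi_j^\circ=\frac1J+\frac{g_j-\bar g}{1+2J\varepsilon'}.$$

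Then $\sum_j\pi_j^\circ=1$, $\pi^\circ_j\ge\pi_j/(1+2J\varepsilon')\ge0$, and $E_\lambda\pi_j^\circ=1/J$ for every $\lambda$.

Choose an interval with probabilities $\pi_j^\circ$, and draw $\Phi(R^\circ)$ uniformly from it. Then $R^\circ$ is an exact pivot. The choice can be coupled so that the interval contains $P$ with conditional probability at least $1-2J\varepsilon'$. Finally, $|F_\sigma(r+\sigma V)-\Phi(r)|\le\sigma(|V|+E|V|)$, which gives (3.1). $\square$

The main work is to verify the hypothesis of the lemma. This is done in Section 5, where the following result is proved.

PROPOSITION 3.1. *Let Assumptions 2.1, 2.2 and $(C_S)$ hold, and let $M\geq1$. There are fixed neighborhoods $\mathcal O$ of $\mu(K)$ and $O$ of $\mu(K_0)$ and, for large $n$, a bounded real function $r$ and nonnegative functions $\chi,\chi_+,\chi_-$ with sum at most one, such that:*

1. *$\chi$ vanishes outside $O$. On $O$, $r=R+n^{-1/2}g(t,1/n)$ with $g$ smooth, and $r=\bar R^*+O(n^{-3/2})$ when $|R|\le n^{1/4}$.*
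2. *On $\mathcal O$ the weights sum to one, and $\pm R\ge c\sqrt n$ wherever $\chi_\pm>0$, for a fixed $c>0$.*
3. *Uniformly for $|\tau|\le\min(S\sqrt n,n^M)$,*

$$\|\chi\cdot(r-i\tau)e^{i\tau r}\|_*+\|\chi_+\|_*+\|\chi_-\|_*=O(n^{-M}).$$

PROOF OF THEOREM 3.1. Let $R_N$ equal $r$ on $O$ and $R$ elsewhere. Uniformly over $K$, the event $t\notin\mathcal O$ has exponentially small probability. On $\mathcal O$, parts 1 and 2 of the proposition show that $\Phi(W)-\Phi(R_N)$ is exponentially small and that $\Phi(R_N)-\Phi(\bar R^*)=O(n^{-3/2})$.

For (a), apply the lemma with $M=4N$ and $\sigma=n^{-N}$.

For (b), take $M=3$ and $\sigma=1/(S\sqrt n)$. This gives

$$\limsup\sqrt n\,\Delta(R^\circ,\bar R^*)\le C/S,$$

with $C$ independent of $S$. Some $S>0$ is always available. If there is no resonance then every finite $S$ is available, and we let $S$ increase sufficiently slowly with $n$.

For (c), put $Z_1=\sqrt n\,\nu^T(t-\mu(\lambda))$. Let $g$ be any bounded statistic with mean zero throughout the hypothesis. Then $e^{n\kappa(\eta)}E_\eta g$ extends holomorphically to the tube and vanishes on $\eta(\Lambda)$. By Assumption 2.3 it vanishes at the point $\eta(\lambda)+is\nu$ of Definition 2.1. That is,

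$$E_\lambda[g\,e^{is\sqrt nZ_1}]=0.\tag{3.2}$$

Take $g=e^{-is\sqrt nR^\circ}-e^{-ns^2/2}$. It follows that

$$E_\lambda\exp\{is\sqrt n(Z_1-R^\circ)\}\to0.$$

On the other hand, $R/\sqrt n$ and $\sqrt n(\bar R^*-R)$ are smooth functions of $t$ near $\mu(\lambda)$, and the first has gradient $\nu$ there; see Section 5. Hence $\sqrt n(Z_1-\bar R^*)$ converges in distribution to a real polynomial of degree at most two in a normal vector. The characteristic function of such a variable has no real zeros, as one sees by evaluating the Gaussian integral. Therefore $\sqrt n(R^\circ-\bar R^*)$ cannot tend to zero in probability. $\square$

PROOF OF THEOREM 3.2. We first construct a Lagrange multiplier for the Neyman–Pearson problem with the similarity constraints. The three assertions are then read off from the resulting identity.

Let $Z=(Z_1,Z_2)$, with $Z_1$ as above and $Z_2=\sqrt n\,\eta_\lambda^T(t-\mu(\lambda))$. Since $d=k$, these are linear coordinates for $t$. Consider the alternative $\theta$ with

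$$\eta(\theta)=\eta(\lambda)+n^{-1/2}\delta\nu,\qquad 0\le\delta\le\log n.$$

Its likelihood ratio is $c_ne^{\delta(Z_1-z)}$, where $\log c_n=\delta z-\delta^2/2+o(1)$. In particular, $c_n$ is bounded above. The estimates below are uniform in $\delta$ and in $\lambda$ near $K_0$, and $M$ is an arbitrarily large integer.

Let $\mathcal B=\{|Z_1|,|Z_2|\le(\log n)^2\}$. Its complement has probability $O(n^{-M})$ under both distributions. Let $r$ be $R^*$ or $R_N$, and let $\varphi_r=1\{r>z\}$. By the implicit function theorem, on $\mathcal B$ this is the test $Z_1>b(Z_2)$, where

$$b(y)=z+\sum_{j=1}^{2M}n^{-j/2}b_j(y)+O(n^{-M}).$$

The $b_j$ are polynomials, and $b_1$ has degree at most two.

For a multi-index $\beta$ put $H_\beta=n^{-|\beta|/2}e^{-\ell}\partial_\lambda^\beta e^{\ell}$, evaluated at $(\psi_0,\lambda)$. This is a polynomial in $Z$ and $n^{-1/2}$. Its leading term is a Hermite polynomial in $Z_2$, and these leading terms span all polynomials in $Z_2$. We may therefore match successive powers of $n^{-1/2}$ to find

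$$\Gamma(Z)=1+\delta\sum_{j=1}^{2M}n^{-j/2}\Gamma_j(Z)\quad\text{with}\quad\Gamma(b(y),y)=e^{\delta(b(y)-z)}+O(n^{-M})$$

for $|y|\le(\log n)^2$. Each $\Gamma_j$ is a finite combination of the $H_\beta$, with coefficients polynomial in $\delta$. Differentiating the identity $E_\lambda\varphi=\alpha$ shows that every similar test $\varphi$ satisfies

$$E_\lambda[(\varphi-\alpha)\Gamma]=0.\tag{3.3}$$

Put $\Omega=e^{\delta(Z_1-z)}-\Gamma$, and abbreviate $b(Z_2)$ to $b$. On $\mathcal B$,

$$\Omega=e^{\delta(b-z)}\{e^{\delta(Z_1-b)}-1\}-\{\Gamma(Z_1,Z_2)-\Gamma(b,Z_2)\}+O(n^{-M}).$$

The middle term is at most $\delta n^{-1/3}|Z_1-b|$ in absolute value, for large $n$. Since $|e^x-1|\ge1-e^{-|x|}\ge|x|/(1+|x|)$, we obtain

$$\Omega\operatorname{sgn}(Z_1-b)\ge\tfrac12(1-e^{-\delta|Z_1-b|})-O(n^{-M})\quad\text{on }\mathcal B.\tag{3.4}$$

By (3.3), for every similar $\varphi$,

$$E_\theta(\varphi_r-\varphi)=c_nE_\lambda[(\varphi_r-\alpha)\Gamma]+c_nE_\lambda[1_{\mathcal B}(\varphi_r-\varphi)\Omega]+O(n^{-M}).\tag{3.5}$$

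By (3.4), the second term on the right is at least $-O(n^{-M})$.

*Part* (a). The assumptions remain valid when a small neighborhood of $\{\psi_0\}\times K_0$ is added to $K$. Apply Theorem 3.1(a) to the enlarged set, and put $r=R_N$ and $\varphi^\circ=1\{R^\circ>z\}$.

By (2.1), the density of $Z$ is bounded on $\mathcal B$. So $|R_N-z|\le n^{-2N/3}$ has probability $O(n^{-N/2})$. Chebyshev's inequality then gives $E|\varphi^\circ-\varphi_r|=O(n^{-N/2})$ under both distributions. By (3.3) for $\varphi^\circ$ and the Cauchy–Schwarz inequality, the first term on the right of (3.5) is $O(n^{-N/4})$. Hence, uniformly over similar tests $\varphi$,

$$E_\theta\varphi\le E_\theta\varphi^\circ+O(n^{-N/4}).$$

The map $(\lambda,e)\mapsto\eta(\lambda)+e\nu(\lambda)$ is a local diffeomorphism. So any $\theta\in K$ with $\psi>\psi_0$ that has not yet been covered satisfies $\psi-\psi_0\ge cn^{-1/2}\log n$. At such points, exponential bounds for $t$ give $Pr_\theta(R_N\le z+1)=O(n^{-M})$, and the power of $\varphi^\circ$ is $1-O(n^{-N})$. Since $N$ is arbitrary, (a) follows.

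*Part* (b). Now $\delta$ is fixed, so $c_n$ is bounded away from zero, and $r=R^*$. We use the classical result that $E_{\lambda'}\varphi_r=\alpha+O(n^{-3/2})$, uniformly for $\lambda'$ near $\lambda$ [1, 2, 8].

All derivatives of $y\mapsto E_{\lambda+y/\sqrt n}\,\varphi_r$ are bounded on $|y|\le1$, uniformly in $n$. The interpolation inequality for derivatives therefore gives $E_\lambda[(\varphi_r-\alpha)H_\beta]=O(n^{-3/4})$. So the first term on the right of (3.5) is $O(n^{-5/4})$, and $\liminf nD_n\ge0$.

For the upper bounds, take $K=\{(\psi_0,\lambda)\}$ and use the pivot constructed with $\sigma=1/(S\sqrt n)$. On $\mathcal B$, (3.1) and Markov's inequality for $|V|^3$ give

$$E(|\varphi_r-\varphi^\circ|\mid t)\le C\min\Big\{1,\frac{\sigma^3}{\min(|Z_1-b|,1)^3}\Big\}+O(n^{-2}).$$

Also $|\Omega|\le C|Z_1-b|e^{\delta|Z_1|}+O(n^{-M})$ there, and the density of $Z$ is at most $Ce^{-c|Z|^2}$. Integration in (3.5) yields

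$$D_n\le C/(S^2n)+o(n^{-1}),$$

with $C$ independent of $S$. This proves the first two assertions.

Finally, suppose that $\lambda$ is resonant. On $\mathcal B$, (2.1) expresses the density of $Z$ as a normal density times a polynomial $1+O(n^{-1/2})$, up to a negligible remainder. Integrating by parts in $Z_1$ gives

$$E_\lambda[(\varphi_r-\alpha)e^{is\sqrt nZ_1}]=\frac{i\,\Phi'(z)e^{is\sqrt nz}}{s\sqrt n}\{Ee^{isb_1(Z_2')}+o(1)\},$$

where $Z_2'$ has the limiting normal distribution of $Z_2$. The expectation on the right is nonzero because $b_1$ has degree at most two.

Comparing with (3.2), we find $c_1>0$ such that $E_\lambda|\varphi_r-\varphi|\ge c_1n^{-1/2}$ for every similar $\varphi$ and all large $n$. For small $c_2>0$, the strip $|Z_1-b|\le c_2n^{-1/2}$ in $\mathcal B$ has probability at most $c_1n^{-1/2}/2$. Outside this strip, the right side of (3.4) is at least a positive multiple of $n^{-1/2}$. Hence (3.5) is at least a positive multiple of $n^{-1}$, uniformly in $\varphi$. $\square$

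**4. Examples.**

EXAMPLE 4.1. Take $q\ge2$ normal samples of sizes $nm_1,\dots,nm_q$, with unknown variances $\sigma_j^2$ and means $\mu_j=\lambda_1+\psi x_j$. The $x_j$ are known and not all equal. One observation consists of $m_j$ values from each sample. The natural parameters are $\eta_{j1}=\mu_j/\sigma_j^2$ and $\eta_{j2}=1/\sigma_j^2$, and the hypothesis is defined by the quadratics

$$\Pi_j=\eta_{j1}\eta_{12}-\eta_{11}\eta_{j2}-\psi_0(x_j-x_1)\eta_{12}\eta_{j2},\qquad j=2,\dots,q.$$

Their gradients are independent. On the model, $\Pi_j=(\psi-\psi_0)(x_j-x_1)\eta_{12}\eta_{j2}$. Hence Assumptions 2.1 and 2.2 and $(C_\infty)$ hold for every compact $K$, and Theorem 3.1(a) applies.

The direction of the residual vector in the first sample has a known continuous distribution and is independent of $t$. It can supply the auxiliary uniform variable, so here $R^\circ$ is a function of the data alone.

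For $q>2$ the family is curved. For $q=2$ it is full, and we have the Behrens–Fisher problem. That problem therefore has an exactly similar test which, on any compact parameter set, is uniformly most powerful among similar tests up to $O(n^{-N})$. There is no conflict with [11], because the test is not a nonrandomized function of the sufficient statistic.

The between-group variance $\psi$ in a balanced one-way random effects model, with $n$ groups of size $m\ge2$, is treated in the same way. With $\eta_1=1/(\psi+\sigma^2/m)$ and $\eta_2=1/\sigma^2$, a hypothesis $\psi=\psi_0>0$ is the quadric $\eta_2-\eta_1/m-\psi_0\eta_1\eta_2=0$.

EXAMPLE 4.2. Let $Y_1$ be bivariate normal with mean $\eta$ and identity covariance matrix, and let $\lambda=\eta_1$. The hypothesis $\eta_2=\eta_1^2$ satisfies $(C_\infty)$. Now consider

$$\eta_2+\eta_2^{\,q}=\eta_1^2,\qquad q\equiv3\pmod4.$$

This complex curve is irreducible, so Assumption 2.3 holds. At the origin $\nu=(0,1)^T$, and the curve contains $(0,i)$. The origin is therefore resonant, and exactness costs power of order $n^{-1}$ there. By taking $q$ large, the two hypotheses can be made to agree at the origin to any order. Thus no fixed number of terms of an Edgeworth expansion can detect resonance.

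Some restriction such as Assumption 2.2 is also needed. Consider the hypothesis $\eta_2=\exp(\eta_1^3)$ in the same family. For a similar test, $E_\eta\varphi-\alpha$ is an entire function of order at most two. For fixed $\eta_2\ne0$, it has at least a constant times $L^3$ zeros in $|\eta_1|\le L$, for large $L$. By Jensen's formula it vanishes identically. Every similar test therefore has constant power.

**5. Construction of statistics with mean zero.** We now prove Proposition 3.1. Put $h=1/n$ and $N=2M+1$. If $\Pi\in\mathcal I$ and $G\in C_c^\infty(\mathcal M)$, integration by parts in (2.1) gives

$$\frac{\Pi(-h\nabla)G}{a(t;n)e^{-nI(t)}}\in\mathcal Z.\tag{5.1}$$

This is Wijsman's device [21]. The task is to choose $G$ so that sums of such functions approximate $\chi(r-i\tau)e^{i\tau r}$. We use a formal division for low frequencies near the hypothesis, and Fourier inversion elsewhere.

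*Coordinates.* For $t$ near $\mu(K)$, the estimator $\hat\theta$ is unique and smooth in $t$. Near $\mu(K_0)$ the same holds for $u$. Let $\Psi_1(t)$ and $\Psi(t)$ be the maxima of $\eta^Tt-\kappa(\eta)$ over the model and over the hypothesis. Taylor expansion of the profile likelihood shows that $\rho=R/\sqrt n$ is smooth near $\mu(K_0)$.

The level sets of $\hat\theta$ are locally affine of dimension $d-k$. On each, $I-\Psi_1$ has a nondegenerate minimum, equal to zero, at the point of the model. Convexity of $\Lambda$ allows a smooth choice of frame for these sets. The Morse lemma with parameters then gives a smooth $v(t)\in\mathbb R^{d-k}$ with $I-\Psi_1=|v|^2/2$. Put $x=(\rho,v)$.

The pair $(x,u)$ is a coordinate system on a neighborhood of the closure of

$$O=\{|x|<\delta_0,\ u\in\Lambda_1\},$$

where $\delta_0$ is small and $\Lambda_1$ is a small neighborhood of $K_0$. Differentiating the maxima and the likelihood equation gives

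$$I=\Psi+|x|^2/2,\quad \nabla\Psi=\eta(u),\quad \rho\nabla\rho=\eta(\hat\theta)-\eta(u),\quad \nabla u=\eta_\lambda(u)\tilde\jmath^{-1}.\tag{5.2}$$

At $x=0$ we have $\nabla\rho=\nu(u)$. By (2.2) and (5.2), $\bar U/R$ is smooth and positive on $O$ and does not depend on $n$. It equals one at $\rho=0$, because both $\bar U$ and $R$ are asymptotic to $\sqrt n(\hat\psi-\psi_0)(|\hat\jmath|/|\tilde\jmath|)^{1/2}$ as $\hat\psi\to\psi_0$.

Put $m_0=|\partial t/\partial(x,u)|\,|\tilde\jmath|^{-1/2}$. We claim that

$$m_0a_0\,\bar U/R=1\qquad\text{when }v=0.\tag{5.3}$$

At such points $\hat\eta=\eta(\hat\theta)$ and $\hat\jmath=\mathcal J$. The Hessian of $I-\Psi_1$ is

$$\nabla v\nabla v^T=\Sigma^{-1}-\eta_\theta\mathcal J^{-1}\eta_\theta^T.$$

Hence $\nabla v^T\Sigma\eta_\theta=0$ and $\nabla v^T\Sigma\nabla v$ is the identity. Multiply $(\nabla\rho,\nabla u,\nabla v)^T$ by $\Sigma(\eta_\theta,\nabla v)$, whose determinant has modulus $|\Sigma|^{1/2}|\mathcal J|^{1/2}$. The product is block triangular, so

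$$|\partial(x,u)/\partial t|=\big|\det[(\nabla\rho,\eta_\lambda(u))^T\Sigma\eta_\theta]\big|\,|\tilde\jmath|^{-1}|\Sigma|^{-1/2}|\mathcal J|^{-1/2}.$$

Together with (2.2), this proves (5.3).

*Choice of $r$ and of the cutoff.* For $\lambda\in\Lambda_1$ define

$$\mathcal L_\lambda[f]=(n/2\pi)^{(k-1)/2}\int f(t)\exp[-n\{\Psi(t)-\eta(\lambda)^Tt+\kappa(\eta(\lambda))\}]\,dt.$$

For fixed $x$, the expression in braces is positive except at $u=\lambda$, where it vanishes and has Hessian $\tilde\jmath$.

Let $\gamma=\sum_{j<N}h^j\gamma_j(t)$ be a smooth function with values in $\mathbb R^{d-k+1}$, to be chosen. Put $x^*=x+h\gamma$ and

$$Q=e^{x^T\gamma+h|\gamma|^2/2}\sum_{j<N}h^ja_j.$$

By (5.2), $ae^{-nI}=\{Q+O(h^N)\}e^{-n\Psi-n|x^*|^2/2}$.

Let $F(x)$ be a fixed smooth function with compact support in $|x|<\delta_0$. Let $f(t)$ be smooth and vanish for $u$ outside a compact subset of $\Lambda_1$. Expand $F(x^*)$ about $x$, apply Laplace's method in $u$ [7, Section 7.7], and integrate by parts in $x$. This gives

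$$\mathcal L_\lambda[fQF(x^*)]=\sum_{j<N}h^j\int(A_jf)(x,\lambda)F(x)\,dx+O(h^N).\tag{5.4}$$

The $A_j$ are differential operators in $(x,u)$ with smooth coefficients, and $A_j$ depends only on $\gamma_0,\dots,\gamma_j$. The operator $A_0$ is multiplication by $m_0a_0e^{x^T\gamma_0}$.

Take the first component of $\gamma_0$ to be $\rho^{-1}\log(\bar U/R)$. By (5.3), the other components can be chosen as a smooth function $\gamma_0'$ with $v^T\gamma_0'=-\log(m_0a_0\bar U/R)$. Then $A_0$ is the identity.

For $j\ge1$ we have $A_j1=x^T\gamma_j+e_j$, where $e_j$ depends only on the earlier choices. Take

$$\gamma_j=\big(-\{e_j(\rho,v,u)-e_j(0,v,u)\}/\rho,\ 0\big).$$

Then $A_j1$ does not depend on $\rho$. Define $r=\sqrt n\,x_1^*$ on $O$ and $r=0$ elsewhere. This has the form required in part 1 of the proposition.

Next choose a smooth $\chi_0(u)$ with values in $[0,1]$ and compact support in $\Lambda_1$, equal to one near $K_0$. We require that, for $\beta\ne0$,

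$$|\partial^\beta\chi_0|\le C_\beta\,\omega_0^{1-1/N},\qquad\text{where }\omega_0=\min(\chi_0,1-\chi_0).$$

This is achieved by composing an ordinary cutoff with $y\mapsto e^{-1/y}/(e^{-1/y}+e^{-1/(1-y)})$. Define

$$\chi_j=(A_j1)\chi_0-\sum_{l=1}^jA_l\chi_{j-l},\qquad\tilde\chi=\sum_{j<N}h^j\chi_j.$$

By induction, each $\chi_j$ with $j\ge1$ is a combination, with smooth coefficients, of derivatives of $\chi_0$ of positive order. Hence $\tilde\chi=1$ for $u$ near $K_0$, and

$$|\tilde\chi-\chi_0|\le Ch\,\omega_0^{1-1/N}\le\omega_0+(Ch)^N.$$

So $\tilde\chi$ lies within $O(h^N)$ of $[0,1]$.

Let $B$ be the Taylor polynomial in $h$ of $\tilde\chi Q$, of degree $N-1$. With $f=\tilde\chi$, the coefficient of $h^j$ in (5.4) involves $\sum_{l=0}^jA_l\chi_{j-l}=(A_j1)\chi_0$, which does not depend on $\rho$. Replacing $F$ by $\partial_1F$, we obtain

$$\mathcal L_\lambda[B\,(\partial_1F)(x^*)]=O(h^N).\tag{5.5}$$

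*Division.* Let $g=\sum g_{l\beta}(t)h^lw^\beta$ be a polynomial in $h$ and $w\in\mathbb R^{d-k+1}$, with smooth coefficients. Write

$$[g]=e^{-n\Psi}\sum g_{l\beta}\,h^l\,((-h\partial)^\beta F)(x^*).$$

By (5.2), $-h\nabla[g]=[(\eta(u)+(\nabla x^*)w-h\nabla)g]$. Therefore $\Pi(-h\nabla)[g]=[\Pi^\sharp g]$, where

$$\Pi^\sharp g=\Pi(\eta(u)+(\nabla x)w)\,g+hE_\Pi g.$$

Here $E_\Pi$ is a differential operator in $t$ whose coefficients are polynomials in $h$ and $w$.

For $\Pi\in\mathcal I$, the first factor is $\nabla\Pi(\eta(u))^T(\nabla x)w$ plus terms of degree at least two in $w$. At $x=0$, the columns of $\Sigma\nabla x$ form a basis of the orthogonal complement of the columns of $\eta_\lambda$. By Assumption 2.2, these linear forms in $w$ therefore span all linear forms, at every point of $\bar O$, if $O$ is small enough.

Give $h^lw^\beta$ the weight $2l+|\beta|$. Using a partition of unity in $t$, any monomial with $\beta\ne0$ can be written as a finite sum of terms $\Pi^\sharp g$ plus monomials of strictly greater weight. Repeating this step finitely often gives

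$$w_1B=\sum_j\Pi_j^\sharp g_j+\mathcal R(t,h)+\mathcal E.\tag{5.6}$$

Here $\mathcal R$ is a polynomial in $h$ that does not involve $w$, and every monomial of $\mathcal E$ has weight at least $4N$. All coefficients vanish for $u$ outside the support of $\chi_0$, and none depends on $F$.

We claim that $\mathcal R=O(h^N)$. Apply $[\,\cdot\,]$ to (5.6) with a fixed $F$, multiply by $(n/2\pi)^{(k-1)/2}e^{n\{\eta(\lambda)^Tt-\kappa(\eta(\lambda))\}}$, and integrate. The terms $\Pi_j(-h\nabla)[g_j]$ contribute zero. The left side contributes $O(h^N)$ by (5.5), and $\mathcal E$ contributes $O(h^{2N})$. So $\mathcal L_\lambda[\mathcal RF(x^*)]=O(h^N)$.

Suppose that the first nonzero coefficient of $\mathcal R$ were $\mathcal R_l$, with $l<N$. Laplace's method would give $\int(m_0\mathcal R_l)(x,\lambda)F(x)\,dx=0$ for all $F$ and all $\lambda\in\Lambda_1$. This forces $\mathcal R_l=0$, and the claim follows.

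*Low frequencies.* Write $\tau=\sqrt n\,s$, and suppose that $|s|\le n^{-1/4}$. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to one on $|x|\le1$ and supported in $|x|<2$. Since (5.6) does not depend on $F$, we may now use it with

$$F(x)=\zeta(n^{1/4}x)\exp(-n|x|^2/2+insx_1).$$

For this function, $|(h\partial)^\beta F|\le C_\beta n^{-|\beta|/4}e^{-n|x|^2/2}$. Hence $[\mathcal R]$ and $[\mathcal E]$ are both $O(h^N)e^{-nI}$. Divide by $ae^{-nI}$ and use (5.1). Uniformly in $s$, this gives

$$\Big\|\tilde\chi\,\big\{(x_1^*-is)\zeta(n^{1/4}x^*)-n^{-3/4}(\partial_1\zeta)(n^{1/4}x^*)\big\}e^{insx_1^*}\Big\|_*=O(h^N).\tag{5.7}$$

*Away from the zero set.* The remaining terms are handled by the following lemma.

LEMMA 5.1. *Fix a finite set $\mathcal F\subset\mathcal I$ and $\epsilon>0$. Let $b(t)$ be supported in a fixed compact subset of $\mathcal M$, with $|\partial^\beta b|\le C_\beta n^{|\beta|/2}$. Let $\phi$ be real, with derivatives of every order bounded uniformly in $n$ on a fixed neighborhood of that set. Let $|s|\le n^M$ and $\varrho=\epsilon\max(|s|,n^{-1/4})$.*

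*Suppose that, for each $t_0$ in the support of $b$, some $\Pi\in\mathcal F$ has no zero $\eta'-i\xi$ with*

$$|\eta'-\hat\eta(t_0)|\le\epsilon n^{-1/4},\qquad|\xi-s\nabla\phi(t_0)|\le3\varrho.$$

*Then $\|be^{ins\phi}\|_*=O(n^{-L})$ for every $L$, uniformly in $s$.*

PROOF. Split $b$ into $O(n^{d/2})$ pieces with the same derivative bounds, each supported in $|t-t_0|\le n^{-1/2}$ for some $t_0$ in the support of $b$. It suffices to treat one piece. We may also replace $a$ by a sufficiently long partial sum of its expansion.

Put $t=t_0+n^{-1/2}y$ and $\eta_0=\hat\eta(t_0)$. Then

$$e^{-nI(t)}=e^{-nI(t_0)-\sqrt n\,\eta_0^Ty}\,q(y),$$

where $q$ and $1/q$ have uniformly bounded derivatives on $|y|\le3$. Removing the exponential factor turns $\Pi(-h\nabla_t)$ into $\mathcal P=\Pi(\eta_0-n^{-1/2}\nabla_y)$. By (5.1), it suffices to find a smooth $G$ supported in $|y|\le3$ such that

$$\mathcal PG=f+O(n^{-L}),\qquad f=q\,a\,b\,e^{ins\phi}.$$

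Let $\hat f(\xi)=\int f(y)e^{-i\sqrt n\xi^Ty}\,dy$ and $D=|\xi-s\nabla\phi(t_0)|$. When $D\ge\varrho$, the phase in this integral has gradient at least $\sqrt nD/2$, and its higher derivatives are $O(|s|)=O(D)$. Repeated integration by parts gives

$$|\hat f(\xi)|\le C_j(\sqrt nD)^{-j}\qquad\text{for every }j.$$

Let $\omega(\xi)=\zeta(\{\xi-s\nabla\phi(t_0)\}/\varrho)$, and define

$$f_1(y)=\Big(\frac{\sqrt n}{2\pi}\Big)^d\int e^{i\sqrt n\xi^Ty}\frac{\omega(\xi)\hat f(\xi)}{\Pi(\eta_0-i\xi)}\,d\xi.$$

Since $\sqrt n\varrho\ge\epsilon n^{1/4}$, we have $\mathcal Pf_1=f+O(n^{-L})$ uniformly.

It remains to localize $f_1$. A polynomial of degree $m$ is bounded below in modulus by a constant times the $m$th power of the distance to its complex zero set. To see this, factor it along a direction in which its top-degree part is nonzero. On the support of $\omega$ that distance is at least $\epsilon n^{-1/4}$. Cauchy's estimates therefore give

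$$|\partial_\xi^\beta\{\omega/\Pi(\eta_0-i\xi)\}|\le C_\beta n^{(m+|\beta|)/4}.$$

Now $f_1$ is the convolution of $f$ with the inverse transform of $\omega/\Pi$. At distance at least one from the origin, each integration by parts in $\xi$ gains a factor $n^{-1/4}$ in this kernel. The support of $\omega$ lies in a ball whose radius is a fixed power of $n$. Hence $f_1$ and its derivatives of order at most $m$ are $O(n^{-L})$ on $|y|\ge2$.

Take $G$ to be $f_1$ times a cutoff that equals one on $|y|\le2$ and is supported in $|y|\le3$. $\square$

*Completion of the proof.* Put $\chi=\tilde\chi\,\zeta(3x/\delta_0)$, and note that

$$\chi\cdot(r-i\tau)e^{i\tau r}=\sqrt n\,\chi\cdot(x_1^*-is)e^{insx_1^*}.$$

We apply Lemma 5.1 with $\phi=x_1^*$ in two cases.

First suppose that $n^{-1/4}\le|s|\le\min(S,n^M)$. If $O$ is small and $n$ is large, every $t_0\in O$ has $\hat\eta(t_0)$ and $\nabla x_1^*(t_0)$ within $\delta_S/2$ of $\eta(\lambda)$ and $\nu(\lambda)$, for some $\lambda\in K_0$. Condition $(C_S)$ then gives the hypothesis of the lemma for small $\epsilon$, with $b=\chi\cdot(x_1^*-is)/(1+|s|)$.

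Next suppose that $|s|\le n^{-1/4}$. After the function in (5.7) is subtracted from $\chi\cdot(x_1^*-is)e^{insx_1^*}$, the remaining amplitude is supported in $|x^*|\ge n^{-1/4}$. Its derivatives satisfy the bounds in the lemma. By Assumption 2.2, some $\Pi$ from a fixed finite subset of $\mathcal I$ has $|\Pi(\hat\eta(t_0))|\ge c|x(t_0)|$. In the region specified in the lemma,

$$\operatorname{Re}\Pi(\eta'-i\xi)=\Pi(\hat\eta(t_0))+O(\epsilon n^{-1/4})+O(n^{-1/2}),$$

which is nonzero for small $\epsilon$ and large $n$.

Combining the two cases with (5.7),

$$\|\chi\cdot(r-i\tau)e^{i\tau r}\|_*=O(n^{1/2-N})$$

throughout the required range of $\tau$.

We have $\chi=1$ on a fixed open neighborhood $O_0$ of $\mu(K_0)$. Choose a smooth $\omega_1$ with values in $[0,1]$, equal to one on a neighborhood $\mathcal O$ of $\mu(K)$. By part 1 of Assumption 2.2, its compact support can be taken so small that $\hat\psi\neq\psi_0$ and $\hat\eta\notin\mathcal V$ at every point of the support outside $O_0$. At those points $|R|\ge c\sqrt n$. The functions

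$$\chi_\pm=\omega_1(1-\chi)1\{\pm R>0\}$$

are therefore smooth. Lemma 5.1 with $s=0$ shows that $\|\chi_\pm\|_*=O(n^{-N})$.

Finally, replace $\chi$ everywhere by the nearest value in $[0,1]$. This changes each weight by $O(n^{-N})$, and changes $\chi(r-i\tau)e^{i\tau r}$ by $O(n^{M-N})$. Since $N=2M+1$, all three parts of Proposition 3.1 hold. $\square$
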